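\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Nonuniqueness of characteristic curves]{A short proof of the nonuniqueness of characteristic curves for Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\'e, Colombo and De Lellis proved by convex integration that a divergence-free vector field in $C_tW^{1,r}_x$, $r<d$, can have several integral curves from each point of a set of positive measure, whichever Borel representative of the field is used. We give a short proof, based on a cutoff function, the middle-thirds Cantor set and Fubini's theorem. It produces a continuous field such that any two points of the torus are joined by an integral curve of every representative. A second direct construction recovers their nonuniqueness theorem for positive solutions of the continuity equation, in the larger range of exponents found by Bru\'e, Colombo and Kumar.
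\end{abstract}

\maketitle

\section{Introduction}

This note concerns the ordinary differential equation $\dot\gamma(t)=u(t,\gamma(t))$ and the continuity equation
\begin{equation}\label{e:CE}
\partial_t\rho+\dv(\rho u)=0
\end{equation}
for divergence-free vector fields $u$ on the torus $\TT^d=\RR^d/\ZZ^d$, with $d\geq 2$. We identify maps on $\TT^d$ with periodic maps on $\RR^d$, and curves in $\TT^d$ with their lifts.

\begin{definition}
Let $I$ be a compact interval. A \emph{representative} of $u:I\times\TT^d\to\RR^d$ is a Borel map $v$ which equals $u$ almost everywhere in $I\times\TT^d$. An \emph{integral curve} of $v$ on $I$ is an absolutely continuous curve $\gamma$ with $\dot\gamma(t)=v(t,\gamma(t))$ for a.e.\ $t\in I$.
\end{definition}

A divergence-free Sobolev field has exactly one measure-preserving flow, by the theory of DiPerna and Lions \cite{DL} (see also \cite{Amb}). One may ask whether the integral curves are themselves unique for almost every initial point. Caravenna and Crippa \cite{CC} showed that they are when $u\in C_tW^{1,r}_x$ with $r>d$. For $r<d$ the question was answered in the negative by Bru\'e, Colombo and De Lellis.

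\begin{theorem}[{\cite[Theorem 1.3]{BCDL}}]\label{t:BCDL}
Let $d\geq 2$, $1\leq r<d$, $s<\infty$ and $T>0$. There is a divergence-free $u\in C([0,T];W^{1,r}\cap L^s(\TT^d;\RR^d))$ such that, for each representative $v$ of $u$, at least two integral curves of $v$ start from each point of some set of positive measure.
\end{theorem}

We give an elementary proof of the following stronger statement.

\begin{theorem}\label{t:flow}
Let $d\geq 2$, $1\leq r<d$ and $T>0$. There is a continuous divergence-free field $u\in C([0,T];W^{1,r}(\TT^d;\RR^d))$ with the following property. For every representative $v$ of $u$ and all $x,y\in\TT^d$, there is an integral curve $\gamma$ of $v$ with $\gamma(0)=x$ and $\gamma(T)=y$.
\end{theorem}

Theorem \ref{t:BCDL} follows at once: a continuous field belongs to $C_tL^s_x$ for all $s$, and different choices of $y$ give different curves from any $x$. A change of cutoff function extends Theorem \ref{t:flow} to $r=d$, see Section \ref{s:critical}.

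The proof in \cite{BCDL} builds a nonconstant positive solution of \eqref{e:CE} by convex integration, following \cite{MSz,MSa}, and then applies Ambrosio's superposition principle. Pitcho and Sorella \cite{PS} used the same route to obtain nonuniqueness from almost every point. Kumar \cite{K} found an explicit H\"older continuous example, in which trajectories carry the whole torus into a Cantor set. These trajectories fill only a negligible subset of space-time, so his argument does not apply to an arbitrary representative. Bru\'e, Colombo and Kumar \cite[Section 2]{BCK} obtained integrable densities by inserting into Kumar's field rescaled copies of itself, through a fixed point argument; see \cite{CK} for a further development. Combined with the superposition principle, theirs is the simplest proof of Theorem \ref{t:BCDL} that we know in the literature. Outside the Sobolev setting, continuous equations with nonuniqueness at every point go back to Lavrentieff \cite{L}.

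Our proof owes three things to these works: the field which translates a small cube \cite{BCDL}, the use of such translations on shorter and shorter time intervals \cite{K}, and the idea of repeating the construction inside its own steps \cite{BCK}. The simplification comes from asking less of each step. We transport no density, and we join two points only up to a small error. Finitely many moving cubes do this for all pairs of points at once. Since the cubes need not fill any volume, they can be so small that their gradient costs nothing. We use them in the middle third of the time interval, and correct the two remaining errors in the same way in the outer thirds. Each cube carries an open set of parallel trajectories, so Fubini's theorem takes care of the representative.

The argument needs no fixed point theorem, no superposition principle and no part of the DiPerna--Lions theory, and the only relation between its parameters is $3<4$. It occupies Sections \ref{s:connect} to \ref{s:flow}. Unlike the construction of \cite{K}, it does not give a H\"older modulus for $u$.

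\medskip

The nonuniqueness of positive solutions is of independent interest, and we also give a direct proof of it. As usual $p'$ is the conjugate exponent of $p$.

\begin{theorem}[\cite{BCDL,BCK}]\label{t:CE}
Let $d\geq2$, $T>0$, and let $p\in(1,\infty)$ and $r\geq 1$ satisfy
\begin{equation}\label{e:range}
\frac{d-1}{p'}<\frac dr-1 .
\end{equation}
There are a divergence-free $u\in C([0,T];W^{1,r}\cap L^{p'}(\TT^d;\RR^d))$ and a nonconstant solution $\rho\in C([0,T];L^p(\TT^d))$ of \eqref{e:CE} with $\rho(0,\cdot)=1$ and $\rho\geq\frac12$.
\end{theorem}

This contains \cite[Theorem 1.4]{BCDL}, whose hypothesis $\frac1p+\frac1r>1+\frac1d$ is equivalent to $\frac d{p'}<\frac dr-1$. The range \eqref{e:range} is that of \cite[Theorem 1.1]{BCK}. Outside it uniqueness holds, see \cite[Theorem 1.5]{BCDL} and the recent papers \cite{CS,H}. The mechanism in our proof of Theorem \ref{t:CE} is due to \cite{BCK}: mass is concentrated by smaller copies of the construction, and cubes are moved one at a time. We only arrange it as a plain induction, in place of their fixed point scheme. This is done in Section \ref{s:CE}, which is not needed for Theorems \ref{t:BCDL} and \ref{t:flow}.

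\section{Approximate connections}\label{s:connect}

By rescaling time we may assume $T=1$. For a time-dependent map, $\|f\|_X$ stands for $\sup_t\|f(t,\cdot)\|_X$. Until Section \ref{s:CE}, constants $C$ depend only on $d$. The field of Theorem \ref{t:flow} is a sum of fields of the following kind.

\begin{propos}\label{p:connect}
Let $1\leq r<d$, $I=[t_0,t_1]$ and $\delta>0$. There is a divergence-free $w\in C_c^\infty((t_0,t_1)\times\TT^d;\RR^d)$ such that:
\begin{itemize}
\item[(a)] $\|w\|_{L^\infty}+\|Dw\|_{L^r}\leq C\delta/|I|$;
\item[(b)] if $v$ is a representative of $w$ and $x,y\in\RR^d$ satisfy $|x-y|\leq\delta$, then $v$ has an integral curve $\gamma$ on $I$ with
\[
|\gamma(t_0)-x|\leq\frac\delta4,\qquad |\gamma(t_1)-y|\leq\frac\delta4,\qquad \Lip(\gamma)\leq\frac{2\delta}{|I|}.
\]
\end{itemize}
\end{propos}

\section{Building blocks}

Set $Q:=(-\frac12,\frac12)^d$. The next lemma is a version of the building block of \cite[Section 4]{BCDL}.

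\begin{lemma}\label{l:block}
For $\xi\in\RR^d$ and $\eps>0$ there is a divergence-free $W_{\xi,\eps}\in C_c^\infty(2\eps Q;\RR^d)$, depending linearly on $\xi$, which equals $\xi$ on $\eps Q$ and satisfies
\begin{equation}\label{e:block}
\|W_{\xi,\eps}\|_{L^q}\leq C|\xi|\,\eps^{d/q},\qquad \|DW_{\xi,\eps}\|_{L^q}\leq C|\xi|\,\eps^{d/q-1}\qquad\text{for } 1\leq q\leq\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(2Q)$ with $\chi=1$ on $Q$, and set
\begin{equation}\label{e:W}
W:=\frac1{d-1}\dv\big[\chi\,(\xi\otimes x-x\otimes\xi)\big]
=\chi\,\xi+\frac{(x\cdot\nabla\chi)\,\xi-(\xi\cdot\nabla\chi)\,x}{d-1}.
\end{equation}
The matrix in brackets is antisymmetric, so $\dv W=0$. The second expression shows that $W=\xi$ on $Q$. Take $W_{\xi,\eps}(x):=W(x/\eps)$.
\end{proof}

\section{Proof of Proposition \ref{p:connect}}\label{s:proofconnect}

\subsection{Paths without collisions}
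By periodicity it suffices to prove (b) for $(x,y)$ in the compact set
\[
K:=\{(x,y):\ x\in[0,1]^d,\ |x-y|\leq\delta\}.
\]
Choose $(a_1,b_1),\dots,(a_M,b_M)\in K$ such that every $(x,y)\in K$ satisfies
\begin{equation}\label{e:net}
|x-a_i|\leq\frac{\delta}{12}\quad\text{and}\quad |y-b_i|\leq\frac\delta{12}\qquad\text{for some } i .
\end{equation}
Let $\phi:I\to[0,1]$ be smooth, equal to $0$ near $t_0$ and to $1$ near $t_1$, with $|\phi'|\leq2/|I|$. Consider the paths
\[
c_i(t):=h_i+a_i+\phi(t)(b_i-a_i),
\]
whose speed is at most $2\delta/|I|$. We choose the shifts $h_1,\dots,h_M$ one after the other, with $|h_i|\leq\delta/12$, so that
\[
c_i(t)-c_j(t)\notin\ZZ^d\qquad\text{for all } t\in I \text{ and } j<i .
\]
This is possible because the forbidden values of $h_i$ lie on countably many segments, which form a negligible set since $d\geq2$.

\subsection{Definition of the field}
By compactness of $I$, if $\eps$ is small then at each time the cubes $c_i(t)+k+2\eps Q$, with $1\leq i\leq M$ and $k\in\ZZ^d$, are pairwise disjoint. As $r<d$, we can also require $M^{1/r}\eps^{d/r-1}\leq1$ and $\sqrt d\,\eps\leq\delta/12$. Set
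\[
w(t,x):=\sum_{i=1}^M\sum_{k\in\ZZ^d}W_{\dot c_i(t),\eps}\big(x-c_i(t)-k\big).
\]
This field is smooth, periodic and divergence-free, and it vanishes for $t$ near $t_0$ and $t_1$. The summands have disjoint supports, so \eqref{e:block} gives
\[
\|w\|_{L^\infty}\leq C\frac{\delta}{|I|},\qquad \|Dw\|_{L^r}\leq CM^{1/r}\eps^{d/r-1}\frac{\delta}{|I|}\leq C\frac\delta{|I|},
\]
which is (a).

\subsection{The integral curves}
Let $v$ be a representative of $w$, let $(x,y)\in K$, and take $i$ as in \eqref{e:net}. We have $w(t,c_i(t)+z)=\dot c_i(t)$ for all $(t,z)\in I\times\eps Q$. The map $(t,z)\mapsto(t,c_i(t)+z)$ preserves Lebesgue measure, so the same identity holds for $v$ at almost every $(t,z)$. By Fubini's theorem there is $z\in\eps Q$ for which it holds at almost every $t$. Then $\gamma:=c_i+z$ is an integral curve of $v$. Its endpoints differ from $a_i$ and $b_i$ by $|h_i+z|\leq\delta/6$, so (b) follows from \eqref{e:net}. \qed

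\section{Proof of the nonuniqueness of integral curves}\label{s:flow}

\subsection{Proof of Theorem \ref{t:flow}}
For $n\geq0$ let $\mathcal C_n$ be the family of the $2^n$ closed intervals of length $3^{-n}$ which remain after $n$ steps in the construction of the middle-thirds Cantor set. Write $I_J$ for the closed middle third of $J\in\mathcal C_n$. The intervals $I_J$, for all $n$ and $J$, are pairwise disjoint and cover almost all of $[0,1]$.

Set $\delta_n:=\sqrt d\,4^{-n}$. For $J\in\mathcal C_n$ let $w_J$ be the field given by Proposition \ref{p:connect} with $I=I_J$ and $\delta=\delta_n$, extended by zero to all times. Define
\[
u:=\sum_{n=0}^\infty\ \sum_{J\in\mathcal C_n}w_J .
\]
The $w_J$ have disjoint supports in time. By (a), the $n$-th inner sum therefore has norm at most $C3^{n+1}\delta_n\leq C(3/4)^n$, both in $L^\infty$ and in $W^{1,r}$. Hence $u$ is continuous, divergence-free and belongs to $C([0,1];W^{1,r})$. Moreover $u=w_J$ on $I_J\times\TT^d$.

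Fix a representative $v$ of $u$ and points $x,y\in[0,1]^d$. We construct continuous curves $\gamma_n:[0,1]\to\RR^d$ from $x$ to $y$ such that:
\begin{itemize}
\item[(i)] on each $J\in\mathcal C_n$, the curve $\gamma_n$ is affine and its increment has length at most $\delta_n$;
\item[(ii)] on each $I_J$ with $J\in\mathcal C_k$ and $k<n$, it is an integral curve of $v$ with Lipschitz constant at most $2\cdot3^{k+1}\delta_k$.
\end{itemize}
Let $\gamma_0$ be the affine curve from $x$ to $y$. Given $\gamma_n$, we change it only in the interior of the intervals $J\in\mathcal C_n$. Let $x',y'$ be its values at the endpoints of such a $J$, so that $|x'-y'|\leq\delta_n$. By (b) there is an integral curve of $v$ on $I_J$, with the Lipschitz bound required in (ii), which starts within $\delta_n/4=\delta_{n+1}$ of $x'$ and ends within $\delta_{n+1}$ of $y'$. We let $\gamma_{n+1}$ be this curve on $I_J$, and we join it affinely to $x'$ and $y'$ on the two outer thirds of $J$. Then (i) and (ii) hold for $n+1$.

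Since $3^k\delta_k\leq\sqrt d$ for all $k$, properties (i) and (ii) give $\Lip(\gamma_n)\leq6\sqrt d$. Each change takes place in an interval of length $3^{-n}$, so $|\gamma_{n+1}-\gamma_n|\leq C3^{-n}$. Thus $\gamma_n$ converges uniformly to a Lipschitz curve $\gamma$ from $x$ to $y$. On each $I_J$ the sequence is eventually constant, so $\dot\gamma=v(t,\gamma)$ almost everywhere in $I_J$. These intervals cover almost all of $[0,1]$, hence $\gamma$ is an integral curve of $v$. \qed

\subsection{The critical case $r=d$}\label{s:critical}
The assumption $r<d$ served only to make $\|DW_{\xi,\eps}\|_{L^r}$ small. For $r=d$ the classical logarithmic cutoff does the same. Let $h:\RR\to[0,1]$ be smooth, equal to $0$ in a neighbourhood of $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\eps<1/e$, define $W_{\xi,\eps}$ by \eqref{e:W} with $\chi(x):=h(\log|x|/\log\eps)$. This field is supported in $B_\eps\subset 2\eps Q$ and equals $\xi$ on $B_{\eps^2}$. From $|x||D\chi|+|x|^2|D^2\chi|\leq C/|\log\eps|$ we get $|W_{\xi,\eps}|\leq C|\xi|$ and
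\[
\int|DW_{\xi,\eps}|^d\,dx\leq\frac{C|\xi|^d}{|\log\eps|^d}\int_{\eps^2<|x|<\eps}\frac{dx}{|x|^d}\leq C|\xi|^d\,|\log\eps|^{1-d}.
\]
In Section \ref{s:proofconnect} we now require $M|\log\eps|^{1-d}\leq1$ and choose $z\in B_{\eps^2}$, and nothing else changes. Hence Theorem \ref{t:flow} holds for $r=d$ too. This endpoint was left open in \cite{BCDL}. It is remarked in \cite[Remark 1.2]{CS} that the method of \cite{BCK} can be adapted to give nonuniqueness for \eqref{e:CE} at this endpoint.

\section{Iteration scheme for positive solutions}\label{s:CE}

We turn to Theorem \ref{t:CE}. Cubes are open, have sides parallel to the axes and of length at most $1$, and are regarded as subsets of $\TT^d$. For a cube $A$ we write $\mu_A:=\mathbf 1_A/|A|$.

\subsection{Choice of the parameters}
By \eqref{e:range}, we can fix $\sigma\in(1,p')$ so close to $p'$ that
\[
\sigma\Big(\frac dr-1\Big)>d-1\qquad\text{and}\qquad\frac{\sigma d}{p'}>d-1 .
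\]
Then we fix an integer $N\geq3$ so large that $N^{\sigma-1}\geq2$ and
\[
\theta:=\max\Big\{3N^{d-1-\sigma(d/r-1)},\ 3N^{d-1-\sigma d/p'},\ N^{-d(1-\sigma/p')}\Big\}<1 .
\]
From now on constants may depend on $d,p,r,\sigma,N$, but not on $n$. The lengths, masses and times at step $n$ are
\[
\ell_n:=N^{-n},\qquad s_n:=\tfrac12N^{-\sigma n},\qquad m_n:=N^{-dn},\qquad\tau_n:=(3N^d)^{-n}.
\]
Note that
\begin{equation}\label{e:room}
2s_{n+1}\leq s_n/N .
\end{equation}

\subsection{The inductive proposition}
Our approximate solutions are exact, except on short time intervals during which mass fades out of one cube and into a concentric one.

\begin{definition}\label{d:approx}
Let $u_n$ be smooth and divergence-free, and let $\rho_n\in C([0,1];L^p)$ be nonnegative, with $\rho_n(0)=1$ and $\rho_n(1)=\mu_{Q/2}$. We call $(\rho_n,u_n)$ an \emph{approximate solution of order $n$} if there are $(2N^d)^n$ closed subintervals of $[0,1]$, of length $\tau_n$ and with disjoint interiors, called \emph{bad}, such that:
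\begin{itemize}
\item[(i)] equation \eqref{e:CE} holds outside the bad intervals;
\item[(ii)] on each bad interval $J=[t_0,t_0+\tau_n]$ we have $u_n=0$ and
\[
\rho_n(t_0+\kappa\tau_n)=f+m_n\big((1-\kappa)\mu_A+\kappa\mu_B\big),\qquad 0\leq\kappa\leq1 .
\]
Here $A,B$ are concentric cubes with sides in $[s_n,\ell_n]$, and $f=f(x)\geq0$ vanishes on $A\cup B$. All three depend on $J$.
\end{itemize}
\end{definition}

\begin{propos}\label{p:step}
If $(\rho_n,u_n)$ is an approximate solution of order $n$, then there is an approximate solution $(\rho_{n+1},u_{n+1})$ of order $n+1$ with
\[
\|u_{n+1}-u_n\|_{W^{1,r}}+\|u_{n+1}-u_n\|_{L^{p'}}+\|\rho_{n+1}-\rho_n\|_{L^p}\leq C\theta^n .
\]
\end{propos}

\subsection{Geometric lemma}
Divide $Q$ into the $N^d$ congruent cubes $Q_i=z_i+N^{-1}Q$. The following fact will let us move pieces of mass one at a time without disturbing the others.

\begin{lemma}\label{l:order}
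If $i\neq j$, $|z_i|\leq|z_j|$ and $0<\lambda\leq\lambda'$, then $\lambda Q_i\cap\lambda'Q_j=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise there is $x\in Q_i$ with $(\lambda/\lambda')x\in Q_j$. The grid is symmetric about the origin and $\lambda/\lambda'\leq1$, so each coordinate of $z_j$ lies between $0$ and the corresponding coordinate of $z_i$. Since $z_j\neq z_i$, this gives $|z_j|<|z_i|$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:step}}
We change $(\rho_n,u_n)$ only inside the bad intervals. Fix one of them, $J$, and translate the coordinates so that $A=aQ$ and $B=bQ$. Number the cubes $Q_i$ so that $|z_i|$ is nondecreasing in $i$ if $b\leq a$, and nonincreasing if $a<b$. Set
\[
A_i:=aQ_i,\qquad B_i:=bQ_i,\qquad A_i':=az_i+s_{n+1}Q,\qquad B_i':=bz_i+s_{n+1}Q .
\]
We shall carry the mass in $A_i$ to $B_i$, for $i=1,\dots,N^d$ in turn. During the $i$-th turn the mass at rest is
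\[
f_i:=f+m_{n+1}\sum_{j<i}\mu_{B_j}+m_{n+1}\sum_{j>i}\mu_{A_j}.
\]
Let $\lambda$ lie between $a$ and $b$. The cube $\lambda Q_i$ is contained in $A\cup B$, where $f$ vanishes. By Lemma \ref{l:order} and our numbering, it meets neither $B_j$ for $j<i$ nor $A_j$ for $j>i$. Therefore
\begin{equation}\label{e:free}
f_i=0\ \text{ on }\lambda Q_i,\qquad\text{for every $\lambda$ between $a$ and $b$.}
\end{equation}

\emph{Definition of the new pair.}
Divide $J$ into $3N^d$ consecutive closed intervals of length $\tau_{n+1}$, named in order $J_1^-,J_1^0,J_1^+,J_2^-,J_2^0,J_2^+,\dots$. On $J_i^0$ let $\lambda(t)$ pass smoothly and monotonically from $a$ to $b$, be constant near the endpoints, and satisfy $|\dot\lambda|\leq2\ell_n/\tau_{n+1}$. Put $c(t):=\lambda(t)z_i$. We define
\[
u_{n+1}(t,x):=W_{\dot c(t),s_{n+1}}(x-c(t))\ \text{ on }J_i^0,\qquad u_{n+1}:=0\ \text{ on }J_i^\pm,
\]
with $W$ as in Lemma \ref{l:block}. On these three intervals we set $\rho_{n+1}(t):=f_i+m_{n+1}\nu(t)$, where
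\begin{itemize}
\item on $J_i^-$, $\nu(t)$ passes affinely in time from $\mu_{A_i}$ to $\mu_{A_i'}$;
\item on $J_i^0$, $\nu(t):=\mu_{c(t)+s_{n+1}Q}$;
\item on $J_i^+$, $\nu(t)$ passes affinely in time from $\mu_{B_i'}$ to $\mu_{B_i}$.
\end{itemize}

\emph{The new pair has order $n+1$.}
The field $u_{n+1}$ is smooth and divergence-free, and $\rho_{n+1}\geq0$. The density is continuous in time with values in $L^p$ and agrees with $\rho_n$ at the endpoints of $J$, because
\[
f_i+m_{n+1}\mu_{B_i}=f_{i+1}+m_{n+1}\mu_{A_{i+1}},\qquad m_{n+1}\sum_j\mu_{A_j}=m_n\mu_A,\qquad m_{n+1}\sum_j\mu_{B_j}=m_n\mu_B .
\]
The new bad intervals are the $J_i^\pm$, of which there are $2N^d$ in each $J$. By \eqref{e:room}, $A_i'\subset A_i$ and $B_i'\subset B_i$, and these four cubes have sides in $[s_{n+1},\ell_{n+1}]$. By \eqref{e:free}, $f_i$ vanishes on them. This gives (ii) of Definition \ref{d:approx}.

For $t\in J_i^0$ the field $u_{n+1}(t)$ is supported in $c(t)+2s_{n+1}Q$, which lies in $\lambda(t)Q_i$ by \eqref{e:room}. Hence $f_iu_{n+1}=0$ by \eqref{e:free}. Also $u_{n+1}=\dot c$ on $c(t)+s_{n+1}Q$, so that $\rho_{n+1}u_{n+1}=m_{n+1}\nu\,\dot c$. Since $\partial_t\nu+\dv(\nu\dot c)=0$, equation \eqref{e:CE} holds on $J_i^0$. This gives (i).

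\emph{Estimates.}
We have $|\dot c|\leq C\ell_n/\tau_{n+1}\leq C(3N^{d-1})^n$. As $u_n=0$ on $J$, \eqref{e:block} yields
\[
\|u_{n+1}-u_n\|_{W^{1,r}}+\|u_{n+1}-u_n\|_{L^{p'}}\leq C(3N^{d-1})^n\big(s_{n+1}^{d/r-1}+s_{n+1}^{d/p'}\big)\leq C\theta^n .
\]
At each time in $J$, both $\rho_n-f$ and $\rho_{n+1}-f$ are $m_n$ times a convex combination of functions $\mu_E$, where $E$ is a cube of side at least $s_{n+1}$. Since $\|\mu_E\|_{L^p}=|E|^{-1/p'}$,
\[
\|\rho_{n+1}-\rho_n\|_{L^p}\leq2m_ns_{n+1}^{-d/p'}\leq CN^{-dn(1-\sigma/p')}\leq C\theta^n .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:CE}}
The pair $u_0:=0$, $\rho_0(t):=(1-t)\mu_Q+t\mu_{Q/2}$ is an approximate solution of order $0$, with the single bad interval $[0,1]$ and $f=0$. Proposition \ref{p:step} gives approximate solutions of all orders, with $u_n\to u$ in $C([0,1];W^{1,r}\cap L^{p'})$ and $\rho_n\to\bar\rho$ in $C([0,1];L^p)$. In particular $\dv u=0$, $\bar\rho\geq0$, $\bar\rho(0)=1$, $\bar\rho(1)=\mu_{Q/2}$, and $\rho_nu_n\to\bar\rho u$ in $L^1$.

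Since $\rho_n$ is continuous in time, the distribution $g_n:=\partial_t\rho_n+\dv(\rho_nu_n)$ is the function which equals $\frac{m_n}{\tau_n}(\mu_B-\mu_A)$ on each bad interval and vanishes elsewhere. The densities $\mu_A$ and $\mu_B$ have unit mass and are supported in a common cube of side at most $\ell_n$. Thus, for every $\varphi\in C_c^\infty((0,1)\times\TT^d)$,
\[
\Big|\iint g_n\varphi\,dx\,dt\Big|\leq(2N^d)^n\,m_n\sqrt d\,\ell_n\|D\varphi\|_{L^\infty}=\sqrt d\,\Big(\frac2N\Big)^n\|D\varphi\|_{L^\infty}\longrightarrow0 .
\]
Hence $\bar\rho$ solves \eqref{e:CE}. So does the constant $1$, and $\rho:=\frac12(1+\bar\rho)$ has all the required properties. \qed

\end{document}
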